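\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Yn}{Y^{(n)}}

\begin{document}

\title{The minimal clade size of an arbitrary $\Lambda$-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal clade of an individual in a $\Lambda$ $n$-coalescent is the block it belongs to just after its first merger. We approximate the generating function of its size $\Yn$ by an explicit functional of the branching mechanism $\psi$ attached to $\Lambda$. The bound on the relative error holds for all $\Lambda$ and $n$ with an absolute constant, tends to zero exactly when there is no dust, and has the right order for Beta-coalescents. We deduce that $\Yn$ converges in law if and only if $\psi$ is regularly varying, and that this is already decided by $\P(\Yn=2)$. For an index larger than one the limit is a Yule--Simon sum of Sibuya variables, which corrects the limit stated by Siri-J\'egousse and Yuan in the Beta case. We also determine when $\Yn$ is tight and when it has a limit under some linear scaling, and we describe its large values. For the Beta$(2-\alpha,\alpha)$-coalescent, $0<\alpha\le 2$, we find the exact law for every $n$.
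\end{abstract}

\maketitle

\section{Introduction and main results}

Kingman's coalescent \cite{Kin82} describes the ancestry of a sample from a large population in which all families are small. When one individual can be the parent of a sizeable part of the population, several lineages may merge at once, and one obtains the $\Lambda$-coalescents of Pitman \cite{Pit99} and Sagitov \cite{Sag99}. Given a finite measure $\Lambda$ on $[0,1]$, the $\Lambda$ $n$-coalescent $\Pi^{(n)}$ is a Markov chain on the partitions of $\{1,\dots,n\}$, started from singletons. When $b$ blocks are present, any given $k\geq2$ of them merge at rate
\[
\lambda_{b,k}=\int_{[0,1]}p^{k-2}(1-p)^{b-k}\Lambda(dp).
\]
These chains are exchangeable and consistent, so we regard them as the restrictions of a single process on the partitions of $\N$. Multiplying $\Lambda$ by a constant only changes the time scale, and we assume throughout that \emph{$\Lambda$ is a probability measure}. The coalescent has \emph{dust} if $\int p^{-1}\Lambda(dp)<\infty$. The Beta$(2-\alpha,\alpha)$ laws, $0<\alpha<2$, give the Beta-coalescents \cite{Sch03,les705}. The value $\alpha=1$ is the Bolthausen--Sznitman coalescent, and $\alpha=2$ will stand for Kingman's coalescent, $\Lambda=\delta_0$.

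Let $T_1^{(n)}$ be the first time at which $\{1\}$ is not a block of $\Pi^{(n)}$. The block containing $1$ at that time is the \emph{minimal clade} of $1$, and we denote its size by $\Yn$. Thus $\Yn-1$ counts the closest relatives of $1$ in the sample. The following cases have been studied.
\begin{itemize}
\item Kingman: $\P(\Yn=k)=4/((k-1)k(k+1))$ for $2\le k<n$ (Blum and Fran\c cois \cite{BF05}).
\item Bolthausen--Sznitman: the exact law and the asymptotics of the moments are known, and $\log\Yn/\log n$ is asymptotically uniform on $[0,1]$ (Freund and Siri-J\'egousse \cite{FS14}).
\item Beta with $1<\alpha<2$: Siri-J\'egousse and Yuan \cite[Theorem 1.4]{SY16} state that $\Yn$ converges in law to a random sum of block sizes. The limit given there needs a correction, see Remark \ref{rem:corr}.
\item Dust: $\Yn/n$ converges almost surely to an almost surely positive variable (Freund and M\"ohle \cite[Corollary 1]{FM17}).
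\end{itemize}
Two related results go further in generality. \c Seng\"ul \cite{Sen16} proved a law of large numbers for the numbers of cherries (clades of size two) and of caterpillars, for regularly varying coalescents that come down from infinity. Diehl and Kersting \cite{DK19b} showed that, without dust, $T_1^{(n)}$ can be rescaled to a nontrivial limit if and only if the rate of decrease of the number of blocks is regularly varying. Their theorem is the model for our Theorems \ref{th:limit} and \ref{th:scaling}.

In this paper we treat the minimal clade size for every $\Lambda$. We need the following notation.
\begin{itemize}
\item The branching mechanism of $\Lambda$ is
\[
\psi(u)=\int_{[0,1]}(e^{-up}-1+up)\,p^{-2}\Lambda(dp),\qquad u\ge0.
\]
Here and below, integrands are extended to $p=0$ by continuity.
\item For $a>0$, let $v_t(a)$ solve $\partial_tv_t=-\psi(v_t)$ with $v_0=a$. For $0<a\le b$ put
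\begin{equation}\label{Phi}
\Phi(a,b)=\int_0^\infty\frac{\psi(v_t(b))}{\psi(b)}\,\psi'(v_t(a))\,dt.
\end{equation}
\item Let $\displaystyle\eps_n=\frac1n\int_0^n\frac{du}{1+\psi'(u)}$. Since $\psi'(\infty)=\int p^{-1}\Lambda(dp)$, we have $\eps_n\to0$ if and only if there is no dust.
\end{itemize}

\begin{theo}\label{th:main}
There is an absolute constant $C$ such that for every $\Lambda$, every $n\ge2$ and every $0<x\le1$,
\begin{equation}\label{main}
\Big|1-\E\big[(1-x)^{\Yn-1}\big]-\Phi(nx,n)\Big|\le C\eps_n\,\Phi(nx,n).
\end{equation}
In particular,
\begin{equation}\label{mean}
\Big|\frac{\psi(n)}{n^2}\,\E[\Yn-1]-1\Big|\le C\eps_n.
\end{equation}
\end{theo}

To interpret \eqref{Phi}, mark each of $2,\dots,n$ with probability $x$. At time $t$ there are about $v_t(nx)$ marked blocks, so a singleton merges with one of them at a rate close to $\psi'(v_t(nx))$. The ratio $\psi(v_t(n))/\psi(n)$ approximates $\P(T_1^{(n)}>t)$, as in \cite{DK19b}. The comparison of the number of blocks with $v_t$ goes back to \cite{BLG06,BBL10}. A counterpart of \eqref{mean} in probability is the law of large numbers for the total external length in \cite{DK19a}.

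Theorem \ref{th:main} leads to a necessary and sufficient condition for convergence.

\begin{theo}\label{th:limit}
For every $\Lambda$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Yn$ converges in law in $\N\cup\{\infty\}$;
\item[(ii)] $\P(\Yn=2)$ converges;
\item[(iii)] $\psi$ is regularly varying at infinity.
\end{itemize}
In that case the index $\alpha$ of $\psi$ lies in $[1,2]$, and $\P(\Yn=2)\to\alpha(\alpha-1)/(2\alpha-1)$. If $\alpha=1$, the limit of $\Yn$ is $\infty$. If $1<\alpha\le2$, then
\begin{equation}\label{Y}
\Yn\stackrel{(d)}{\longrightarrow}Y=1+\sum_{i=1}^N(Q_i-1),
\end{equation}
where $N,Q_1,Q_2,\dots$ are independent, $\E[s^{Q_i-1}]=1-(1-s)^{\alpha-1}$ (the Sibuya law), and $N$ has the Yule--Simon law
\[
\P(N=k)=\rho\,\frac{\Gamma(\rho+1)\Gamma(k)}{\Gamma(\rho+1+k)},\quad k\ge1,\qquad\rho=\frac\alpha{\alpha-1}.
\]
For $1<\alpha<2$ one has $\P(Y>k)\sim\alpha k^{1-\alpha}/\Gamma(2-\alpha)$ as $k\to\infty$.
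\end{theo}

By Karamata's Tauberian theorem, $\psi$ is regularly varying with index $\alpha\in(1,2]$ if and only if $\Lambda([0,p])$ is regularly varying at $0$ with index $2-\alpha$. For $\alpha=2$ we have $Y=1+N$, which is the law of Blum and Fran\c cois.

\begin{rem}\label{rem:corr}
We refer here to the arXiv version of \cite{SY16}. Theorem 1.4 there gives the limit as $1+\sum_{i=1}^{Q-1}\beta_i(T)$. In that formula $T$ is the limit of $n^{\alpha-1}T_1^{(n)}$, $Q$ is distributed as our $Q_1$, and $\beta(t)$ is the limiting size of the block containing a given individual. Since $\P(\beta(t)=1)=\P(T>t)$, it would give $\P(Y=2)=(\alpha-1)/2$, which disagrees with Theorem \ref{th:limit} for every $\alpha\in(1,2)$. The reason is that the blocks merging with $\{1\}$ are a uniform sample of the blocks, whereas the law of $\beta(t)$ is size-biased. The representation becomes correct once this bias is removed (Remark \ref{rem:unbias}). The tail exponent is then $\alpha-1$, instead of the value $(\alpha-1)^2$ in \cite[Corollary 1.6]{SY16}.
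\end{rem}

The next result characterizes tightness and shows that linear rescaling produces no further limits.

\begin{theo}\label{th:scaling}
Let $\Lambda$ be arbitrary.

$1)$ The following are equivalent: {\rm(a)} the sequence $(\Yn)$ is tight; {\rm(b)} $\liminf_n\P(\Yn=2)>0$; {\rm(c)} $\liminf_{u\to\infty}\psi'(2u)/\psi'(u)>1$.

$2)$ There exist $c_n>0$ such that $\Yn/c_n$ converges in law to a finite variable that is not almost surely zero if and only if there is dust or $\psi$ is regularly varying with index $\alpha>1$.
\end{theo}

Because the error in \eqref{main} is relative, it also controls the rare large clades.

\begin{theo}\label{th:large}
Suppose that there is no dust.

$1)$ Let $\P(\hat Y^{(n)}=k)=(k-1)\P(\Yn=k)/\E[\Yn-1]$. Then the law of $\hat Y^{(n)}/n$ converges weakly to $\Lambda$. For every $p\in(0,1)$ with $\Lambda(\{p\})=0$,
\[
\frac{\psi(n)}n\,\P(\Yn>pn)\longrightarrow\int_{(p,1]}r^{-1}\Lambda(dr).
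\]

$2)$ If $\psi$ is regularly varying with index $\alpha\in[1,2)$, then for all real $k_n\to\infty$ with $k_n/n\to0$,
\[
\P(\Yn>k_n)\sim\frac{\alpha}{\Gamma(2-\alpha)}\,\frac{\psi'(n/k_n)}{\psi'(n)}.
\]

$3)$ If $\psi$ is regularly varying with index $1$, then $\psi'(n/\Yn)/\psi'(n)$ converges in law to the uniform distribution on $[0,1]$.
\end{theo}

For uniform $\Lambda$ one has $\psi'(u)\sim\log u$, and part $3)$ is the limit theorem of \cite{FS14}.

For Beta-coalescents the problem can be solved exactly. Put
\[
\gamma=\alpha-1,\qquad\omega_b=\frac{\Gamma(b+\alpha)}{\Gamma(\alpha)\,b!},\qquad\ell(s)=\frac{(1-s)^{-\gamma}-1}{\gamma}.
\]

\begin{theo}\label{th:exact}
Consider the Beta$(2-\alpha,\alpha)$-coalescent with $0<\alpha\le2$. For $0\le s<1$ and $0\le z\le1$,
\begin{equation}\label{exact}
\sum_{b\ge1}\omega_b\,\E\big[z^{Y^{(b+1)}-1}\big]s^b=\alpha\int_0^1\frac{\ell(sz)}{1+\gamma r\ell(sz)}\,\big(1+\gamma r\ell(s)\big)^{\alpha/\gamma}\,dr.
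\end{equation}
For $\alpha=1$, read $\ell(s)=-\log(1-s)$ and $(1+\gamma r\ell(s))^{\alpha/\gamma}=(1-s)^{-r}$.
\end{theo}

The cases $\alpha=2$ and $\alpha=1$ are the exact laws of \cite{BF05} and \cite{FS14}. We draw two consequences.

\begin{cor}\label{cor:beta}
Consider the Beta$(2-\alpha,\alpha)$-coalescent.

$1)$ If $1<\alpha<2$, then $\eps_n$ is of order $n^{1-\alpha}$ and
\[
\frac{\psi(n)}{n^2}\,\E[\Yn-1]=1-\Big(\Gamma(1+\alpha)-\frac1{\Gamma(3-\alpha)}+o(1)\Big)n^{1-\alpha}.
\]
The constant is nonzero, so the order of the error in Theorem \ref{th:main} is attained.

$2)$ If $0<\alpha<1$, the law of $X=\lim\Yn/n$ is determined by
\[
\E[(1+\lambda X)^{-\alpha}]=\frac\alpha{1-\alpha}\int_0^\infty\frac{(1+y)^{-\alpha/(1-\alpha)}}{y+(1+\lambda)^{1-\alpha}}\,dy,\qquad\lambda\ge0.
\]
\end{cor}

Part $1)$ amounts to a second-order expansion of $\E[T_1^{(n)}]$; see \cite{DY15} for earlier work on the moments of external branch lengths.

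Finally, without dust the law of $\Yn$ can be read from a single large tree.

\begin{prop}\label{pr:var}
Let $N_k^{(n)}$ be the number of individuals of $\{1,\dots,n\}$ whose minimal clade has size at most $k$. There is an absolute constant $C$ such that $\Var(N_k^{(n)}/n)\le Ck^2\eps_n$ for all $\Lambda$, $n\ge2$ and $k\ge1$.
\end{prop}

Since $\E[N_k^{(n)}/n]=\P(\Yn\le k)$, it follows that without dust the number of cherries divided by $n$ converges in probability if and only if $\psi$ is regularly varying. This extends the result of \cite{Sen16} on cherries and supplies its converse.

Section 2 contains the proof of Theorem \ref{th:main}. In Section 3 we derive Theorems \ref{th:limit}, \ref{th:scaling} and \ref{th:large} from it. Section 4 deals with Beta-coalescents and Section 5 with Proposition \ref{pr:var}. The letter $C$ denotes absolute constants that may change from line to line.

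\section{The generating function of the minimal clade size}

\subsection{Properties of $\psi$ and $\Phi$}

We have $\psi'(u)=\int(1-e^{-up})p^{-1}\Lambda(dp)$ and $\psi''(u)=\int e^{-up}\Lambda(dp)$. Thus $\psi'$ is strictly increasing and concave, with $\psi'(0)=0$ and $\psi''(0)=1$. Write $\theta(u)=u/\psi(u)$. For $u>0$ and $0<r\le1$,
\begin{gather}
1-e^{-u}\le\psi'(u)\le u,\qquad1\le\theta(u)\psi'(u)\le2,\qquad u\psi''(u)\le\psi'(u),\label{el1}\\
r\psi'(u)\le\psi'(ru),\qquad r^2\psi(u)\le\psi(ru)\le r\psi(u).\label{el2}
\end{gather}
In particular $\theta$ is decreasing and $\theta(ru)\le\theta(u)/r$. Also $v_t(a)$ is positive and decreases to $0$ as $t\to\infty$. The substitution $w=v_t(b)$ in \eqref{Phi} gives
\begin{equation}\label{Phi2}
\Phi(a,b)=\frac1{\psi(b)}\int_0^b\psi'(\sigma(w))\,dw,\qquad\text{where}\quad\int_{\sigma(w)}^a\frac{du}{\psi(u)}=\int_w^b\frac{du}{\psi(u)}.
\end{equation}
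This formula makes sense with $\psi$ replaced by any positive convex $C^1$ function $\chi$ on $(0,\infty)$ with $\chi(0+)=0$, and we then write $\Phi_\chi$. If $\chi_j\to\chi$ and $\chi_j'\to\chi'$ locally uniformly on $(0,\infty)$, then the corresponding $\sigma_j(w)$ converge to $\sigma(w)$. By bounded convergence,
\begin{equation}\label{cont}
\Phi_{\chi_j}(a,b)\longrightarrow\Phi_\chi(a,b).
\end{equation}

\begin{lem}\label{lem:Phi}
For $0<a\le b$,
\begin{equation}\label{two}
\tfrac12\psi'(a)\theta(b)\le\Phi(a,b)\le\psi'(a)\theta(b).
\end{equation}
Moreover $\Phi(a,b)\sim\psi'(a)\theta(b)$ if $\psi'(a)\theta(b)\to0$, and also if $a\to\infty$ and $\psi'$ is slowly varying.
\end{lem}

\begin{proof}
By \eqref{Phi2},
\[
\frac{\Phi(a,b)}{\psi'(a)\theta(b)}=\int_0^1\frac{\psi'(\sigma(rb))}{\psi'(a)}\,dr.
\]
Since $\psi(au/b)\le(a/b)\psi(u)$, we have $\int_{ra}^adu/\psi(u)\ge\int_{rb}^bdu/\psi(u)$. Hence $ra\le\sigma(rb)\le a$. This gives \eqref{two}, by \eqref{el2}, and settles the slowly varying case. For the other case, note that
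\[
\log\frac a{\sigma(rb)}\le\frac{\psi(a)}a\int_{\sigma(rb)}^a\frac{du}{\psi(u)}=\frac{\psi(a)}a\int_{rb}^b\frac{du}{\psi(u)}\le\psi'(a)\theta(b)\,\frac{\log(1/r)}r,
\]
and use $\sigma/a\le\psi'(\sigma)/\psi'(a)\le1$ with bounded convergence.
\end{proof}

\subsection{A mixture representation}

Consider a sample made of individual $1$, of $m$ marked individuals and of $l$ unmarked ones. Let $P_{m,l}$ be the probability that the minimal clade of $1$ contains a marked individual, with $P_{0,l}=0$.

\begin{lem}\label{lem:mix}
There are random variables $f,g\ge0$ with $f+g\le1$ such that, for all $m\ge1$ and $l\ge0$,
\[
P_{m,l}=m\,\E[(1-f)^l(1-f-g)^{m-1}].
\]
\end{lem}

\begin{proof}
For $i\ge2$, let $\tau_i$ be the time at which $1$ and $i$ coalesce. The minimal clade consists of $1$ and of the sampled individuals for which $\tau_i$ is smallest. The sequence $(\tau_i)$ is exchangeable, so by de Finetti's theorem it is i.i.d.\ given a random probability measure $\eta$. Let $(\xi_i)$ be independent uniform variables on $[0,1]$, independent of everything else. Put $f=\eta([0,\tau_2))$ and $g=\xi_2\,\eta(\{\tau_2\})$.

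Exactly one marked individual has the lexicographically smallest pair $(\tau_i,\xi_i)$ among the marked ones. The clade contains a marked individual if and only if no unmarked individual has a strictly smaller $\tau$ than this one. Suppose that $2$ is marked and condition on $(\eta,\tau_2,\xi_2)$. Each other marked pair exceeds $(\tau_2,\xi_2)$ with probability $1-f-g$, and each unmarked $j$ satisfies $\tau_j\ge\tau_2$ with probability $1-f$, all independently. The formula follows by symmetry.
\end{proof}

Taking $m$ binomial with parameters $(n-1,x)$ and $l=n-1-m$, we get
\begin{equation}\label{binom}
1-\E\big[(1-x)^{\Yn-1}\big]=(n-1)x\,\E[(1-f-xg)^{n-2}].
\end{equation}
Now let $0\le a\le b$, and let $m$ and $l$ be independent Poisson variables with means $a$ and $b-a$. Define
\[
U(a,b)=\E[P_{m,l}]=a\,\E[e^{-bf-ag}],\qquad S(b)=\E[e^{-bf}].
\]
Lemma \ref{lem:mix} also gives
\begin{equation}\label{shift}
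\E[P_{m,l+1}]=U+\partial_bU,\qquad\E[P_{m+1,l}]=U+\partial_aU+\partial_bU,\qquad\E[P_{1,l}]=S(b-a).
\end{equation}

\begin{lem}\label{lem:apriori}
For $0\le a\le b$ we have $U(a,b)\le2\psi'(a)S(b/2)$. For $n\ge2$ we have $\E[\Yn-1]=(n-1)\E[T_1^{(n)}]$.
\end{lem}

\begin{proof}
A given block merges with at least one of $j$ other given blocks at rate
\begin{equation}\label{phi}
\phi(j)=\int(1-(1-p)^j)\,p^{-1}\Lambda(dp).
\end{equation}
So $P_{m,l}$ is the expected integral of $\phi(m_t)$ over $[0,T_1^{(m+l+1)}]$, where $m_t\le m$ is the number of blocks containing a marked individual. As $\phi(1)=1$, we get $P_{1,l}=\E[T_1^{(l+2)}]$. This proves the second claim, because $\E[\Yn-1]=(n-1)P_{1,n-2}$.

Since $T_1^{(n)}$ is nonincreasing in $n$, we also get $P_{m,l}\le\phi(m)P_{1,l}$. The Poisson average of $\phi(m)$ is $\psi'(a)$, so $U(a,b)\le\psi'(a)S(b-a)$. Finally $U(a,b)\le2U(a/2,b)\le2\psi'(a)S(b/2)$.
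\end{proof}

\subsection{An approximate transport equation}

Set
\[
\mathcal DU(a,b)=\psi(a)\,\partial_aU+\psi(b)\,\partial_bU+\psi'(b)\,U.
\]
The following estimate is the main step of the proof.

\begin{prop}\label{pr:pde}
Suppose that $\Lambda$ vanishes on a neighbourhood of $0$. Then for $0<a\le b$,
\[
|\mathcal DU(a,b)-\psi'(a)|\le C\psi'(a)H(b),\qquad H(b)=S(b/8)+\int(1-p)\,S\big((1-p)b/2\big)\Lambda(dp).
\]
\end{prop}

\begin{proof}
The measure $\nu(dp)=p^{-2}\Lambda(dp)$ is finite. We use the Poisson construction of \cite{Pit99}: events of size $p$ occur at rate $\nu(dp)$, each block takes part independently with probability $p$, and the participants merge. Write $q=1-p$.

Condition on the size $p$ of the first event in the Poisson sample. The individuals other than $1$ that do not take part form a Poisson sample with parameters $(qa,qb)$, independent of those that do. If $1$ takes part, then with probability $1-e^{-ap}$ it merges with a marked individual, and with probability $e^{-bp}$ nothing happens. In the remaining case its minimal clade is formed and has no marked member. If $1$ does not take part, the participants form one marked block with probability $1-e^{-ap}$ and one unmarked block with probability $e^{-ap}-e^{-bp}$. Otherwise there is no participant. By the Markov property and \eqref{shift},
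\begin{multline*}
0=\int\nu(dp)\Big\{p(1-e^{-ap})-U(a,b)\\
+\big[(q+pe^{-bp})U+q(1-e^{-ap})\partial_aU+q(1-e^{-bp})\partial_bU\big](qa,qb)\Big\}.
\end{multline*}
Here the first term integrates to $\psi'(a)$, and in the second line $U$ and its derivatives are evaluated at $(qa,qb)$. On the other hand, by the definition of $\psi$,
\[
\mathcal DU=\int\nu(dp)\big\{(e^{-ap}-1+ap)\partial_aU+(e^{-bp}-1+bp)\partial_bU+p(1-e^{-bp})U\big\}(a,b).
\]
Put $\zeta=bf+ag$, so that $0\le ag\le\zeta$, $0\le bf\le\zeta$ and $\zeta\le b$. Define
\[
h_1(r)=re^{-r\zeta},\qquad h_2(r)=r(1-rag)e^{-r\zeta},\qquad h_3(r)=r^2bf\,e^{-r\zeta}.
\]
At the point $(ra,rb)$, the quantities $U$, $r\partial_aU$ and $r\partial_bU$ are the expectations of $ah_1(r)$, $h_2(r)$ and $-(a/b)h_3(r)$. At $(a,b)$ we have $a\partial_aU+b\partial_bU=a\E[h_1'(1)]$. Adding the two displayed equations therefore gives $\mathcal DU-\psi'(a)=\int\E[R_p]\,\nu(dp)$, where
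\begin{align*}
R_p={}&a\big[h_1(q)-h_1(1)+ph_1'(1)\big]-ap(1-e^{-bp})\big[h_1(q)-h_1(1)\big]\\
&+(1-e^{-ap})\big[h_2(q)-h_2(1)\big]-\frac ab(1-e^{-bp})\big[h_3(q)-h_3(1)\big].
\end{align*}

Let $p\le1/2$. On $[1/2,1]$ the functions $|h_1'|$, $|h_1''|$, $|h_2'|$ and $|h_3'|$ are at most $C(1+\zeta)^2e^{-\zeta/2}\le Ce^{-\zeta/4}$. Taylor's formula and $1-e^{-y}\le y$ give $|R_p|\le Cp^2ae^{-\zeta/4}$.

Let $p>1/2$. The terms of $R_p$ evaluated at $1$ are bounded by $Ca(1+\zeta)e^{-\zeta}\le Cae^{-\zeta/4}$. The others add up to
\[
aq\,h_1(q)+ape^{-bp}h_1(q)+(1-e^{-ap})h_2(q)-\frac ab(1-e^{-bp})h_3(q).
\]
The first and the last of these are at most $aq^2e^{-q\zeta}$ in absolute value, as $f\le1$. The second is at most $ae^{-b/2}\le ae^{-\zeta/4}$. By \eqref{el1}, the third is at most $\psi'(a)q(1+q\zeta)e^{-q\zeta}\le2\psi'(a)qe^{-qbf/2}$ in absolute value.

In both cases, therefore,
\[
\E|R_p|\le Cp^2\big[U(a/4,b/4)+qU(qa,qb)+\psi'(a)\,qS(qb/2)\big].
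\]
By Lemma \ref{lem:apriori} this is at most $Cp^2\psi'(a)[S(b/8)+qS(qb/2)]$. Integrating against $\nu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Replace $\Lambda$ by its image under $p\mapsto\max(p,\delta)$ and let $\delta\to0$. The rates $\lambda_{b,k}$ converge, and hence so does the law of $\Yn$ for fixed $n$. So do $\eps_n$ and, by \eqref{cont}, $\Phi(nx,n)$. As the constant $C$ is absolute, we may assume that $\Lambda$ vanishes near $0$.

Let $0<a\le b$. We have
\[
\frac d{dt}\Big[\psi(v_t(b))\,U(v_t(a),v_t(b))\Big]=-\psi(v_t(b))\,\mathcal DU(v_t(a),v_t(b)),
\]
and the bracket tends to $0$ as $t\to\infty$. Integrate over $t$ and apply Proposition \ref{pr:pde}, using $\psi'(v_t(a))\le\psi'(a)$ and the substitution $w=v_t(b)$. A change of variables shows that $\int_0^bH\le10\int_0^bS$, so
\begin{equation}\label{boot}
|U(a,b)-\Phi(a,b)|\le C\,\frac{\psi'(a)}{\psi(b)}\int_0^bS(w)\,dw.
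\end{equation}

We use \eqref{boot} twice. First, the trivial bound $S\le1$ and \eqref{two} give
\begin{equation}\label{Ubound}
U(a,b)\le C\psi'(a)\theta(b).
\end{equation}
Dividing by $a$ and letting $a\to0$ yields $S(b)\le C\theta(b)$. Together with $S\le1$ and \eqref{el1}, this gives $S(b)\le C/(1+\psi'(b))$. Inserting this bound in \eqref{boot}, we obtain
\begin{equation}\label{pois}
|U(nx,n)-\Phi(nx,n)|\le C\eps_n\psi'(nx)\theta(n).
\end{equation}

It remains to pass from the Poisson sample to a sample of fixed size. For $y\in[0,1]$ and integers $j\ge0$,
\begin{equation}\label{expo}
0\le e^{-jy}-(1-y)^j\le jy^2e^{-(j-1)y}.
\end{equation}
Hence $|(n-1)(1-y)^{n-2}-ne^{-ny}|\le Ce^{-ny/2}$. Take $y=f+xg$ and use \eqref{binom} and \eqref{Ubound} to get
\[
\Big|1-\E\big[(1-x)^{\Yn-1}\big]-U(nx,n)\Big|\le\frac Cn\,U(nx/2,n/2)\le\frac Cn\,\psi'(nx)\theta(n).
\]
Since $\psi'(u)\le u$, we have $\eps_n\ge n^{-1}\log(1+n)\ge1/n$. Now \eqref{main} follows from \eqref{pois} and \eqref{two}. For \eqref{mean}, divide \eqref{main} by $x$ and let $x\to0$; by Lemma \ref{lem:Phi}, $\Phi(nx,n)/x\to n\theta(n)$.
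\end{proof}

\section{Limit laws}

\subsection{Subsequential limits}

For $r>0$ let $\psi_r(u)=\psi(ru)/\psi(r)$. On the half-plane $\operatorname{Re}u>0$ we have $|1-e^{-rup}|\le C(1+|u|)(1-e^{-rp})$, and so $|\psi_r'(u)|\le C(1+|u|)$ by \eqref{el1}. By Montel's theorem, every sequence $r_j\to\infty$ has a subsequence along which $\psi_{r_j}$ converges with all its derivatives, locally uniformly on $(0,\infty)$. The limit $\chi$ is analytic and convex, and by \eqref{el1} and \eqref{el2} it satisfies
\begin{equation}\label{chi}
\min(u,u^2)\le\chi(u)\le\max(u,u^2),\qquad0\le u\chi''(u)\le\chi'(u),\qquad\chi'(1)\le2.
\end{equation}

\begin{lem}\label{lem:sub}
Suppose that there is no dust and that $\psi_{n_j}\to\chi$ along integers $n_j\to\infty$. Then $Y^{(n_j)}$ converges in law in $\N\cup\{\infty\}$, and
\[
\E\big[s^{Y^{(n_j)}-1}\big]\to1-\Phi_\chi(1-s,1)\quad(0\le s<1),\qquad\P(Y^{(n_j)}=2)\to\int_0^1\chi(w)\chi''(w)\,dw.
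\]
If $\chi(u)=u$, then $Y^{(n_j)}\to\infty$ in probability.
\end{lem}

\begin{proof}
By \eqref{Phi2}, $\Phi(nx,n)=\Phi_{\psi_n}(x,1)$. The generating functions thus converge by Theorem \ref{th:main} and \eqref{cont}, and so do their coefficients. In particular the limit of $\P(Y^{(n_j)}=2)$ is the left derivative at $x=1$ of $\Phi_\chi(x,1)=\int_0^1\chi'(\sigma(w))\,dw$. We have $\partial_x\sigma=\chi(\sigma)/\chi(x)$, and $\sigma(w)=w$ at $x=1$. Differentiation under the integral is allowed because $0\le\chi\chi''\le2$ on $(0,1]$, by \eqref{chi}. If $\chi(u)=u$, then $\Phi_\chi(x,1)=1$ for all $x$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
If there is dust, then $\psi(u)/u$ has a finite positive limit, and $\Yn\to\infty$ almost surely by \cite[Corollary 1]{FM17}. All assertions then hold with $\alpha=1$. From now on assume that there is no dust. The implication (i)$\Rightarrow$(ii) is clear, and (iii)$\Rightarrow$(i) follows from Lemma \ref{lem:sub}.

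Assume that $\P(\Yn=2)\to c$. Let $\chi$ be the limit of $\psi_{r_j}$ for some $r_j\to\infty$, and fix $u>0$. Along $n_j=\lfloor ur_j\rfloor$, the functions $\psi_{n_j}$ converge to $\chi(u\,\cdot)/\chi(u)$. Lemma \ref{lem:sub} gives
\[
\int_0^u\chi(w)\chi''(w)\,dw=c\,\frac{\chi(u)^2}u\qquad\text{for all }u>0.
\]
Differentiating and dividing by $\chi(u)$, we find the linear equation
\[
u^2\chi''=c\,(2u\chi'-\chi).
\]
Its characteristic polynomial $y(y-1)-c(2y-1)$ has one root $\alpha\ge1$ and one root $\alpha'\in[0,1)$. So $\chi$ is a linear combination of $u^\alpha$ and $u^{\alpha'}$. The bounds $0<\chi(u)\le u$ on $(0,1]$ exclude the second function, and $\chi(1)=1$ gives $\chi(u)=u^\alpha$. As $\alpha$ depends only on $c$, we conclude that $\psi_r(u)\to u^\alpha$ as $r\to\infty$. This proves (iii), with $c=\alpha(\alpha-1)/(2\alpha-1)$, and $\alpha\le2$ by \eqref{chi}.

We now identify the limit. The case $\alpha=1$ is in Lemma \ref{lem:sub}. Let $\gamma=\alpha-1>0$, $\chi(u)=u^\alpha$ and $x=1-s$. Then $\sigma(w)^{-\gamma}=x^{-\gamma}+w^{-\gamma}-1$, and the substitution $r=w^\gamma$ gives
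\begin{equation}\label{limgf}
\Phi_\chi(x,1)=\int_0^1\frac{\alpha\,dw}{x^{-\gamma}+w^{-\gamma}-1}=\int_0^1\frac{x^\gamma}{r+(1-r)x^\gamma}\,\rho r^{\rho-1}dr.
\end{equation}
With $h=1-x^\gamma=\E[s^{Q_1-1}]$, we obtain
\[
1-\Phi_\chi(x,1)=\int_0^1\frac{rh}{1-(1-r)h}\,\rho r^{\rho-1}dr=\sum_{k\ge1}h^k\int_0^1\rho r^\rho(1-r)^{k-1}dr=\E[h^N].
\]
This proves \eqref{Y}. By \eqref{limgf}, $1-\E[s^{Y-1}]\sim\alpha(1-s)^{\alpha-1}$ as $s\to1$. For $\alpha<2$ the tail of $Y$ follows from Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT}.
\end{proof}

\begin{rem}\label{rem:unbias}
In \cite{SY16} one has $\P(T>t)=(1+\tau)^{-\rho}$ and $\E[s^{\beta(t)}]=s(1+\tau(1-s)^\gamma)^{-\rho}$, where $\tau=t/(\alpha\Gamma(\alpha))$. Define $\beta^\circ(t)$ by $\P(\beta^\circ(t)=k)\propto\P(\beta(t)=k)/k$. This is the limiting size of a uniformly chosen block, whose law was found by Miller and Pitters \cite{MP16}. Integration in $s$ gives
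\[
\big(1-\E[s^{\beta^\circ(t)}]\big)^\gamma=\frac{x^\gamma}{r+(1-r)x^\gamma},\qquad x=1-s,\quad r=\frac1{1+\tau}.
\]
At $t=T$ the variable $r$ has density $\rho r^{\rho-1}$ on $(0,1)$. So \eqref{limgf} shows that $Y$ has the law of $1+\sum_{i=1}^{Q-1}\beta_i^\circ(T)$, with the same independence assumptions as in \cite{SY16}.
\end{rem}

\subsection{Tightness and rescaling}

Without dust, Theorem \ref{th:main}, \eqref{two} and \eqref{el1} show that for all large $n$ and all $0<x\le1$,
\begin{equation}\label{order}
\frac14\,\frac{\psi'(nx)}{\psi'(n)}\le1-\E\big[(1-x)^{\Yn-1}\big]\le4\,\frac{\psi'(nx)}{\psi'(n)}.
\end{equation}
In particular $(\Yn)$ is tight if
\begin{equation}\label{tight}
\lim_{x\to0}\limsup_{u\to\infty}\frac{\psi'(xu)}{\psi'(u)}=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:scaling}]
1) With dust, (a), (b) and (c) all fail. Assume that there is none. Iterating (c) gives \eqref{tight}, and hence (a). If (b) fails, then along a subsequence $\psi_{n_j}\to\chi$ with $\int_0^1\chi\chi''=0$. By analyticity $\chi(u)=u$, so (a) fails by Lemma \ref{lem:sub}. If (c) fails, some limit $\chi=\lim\psi_{r_j}$ has $\chi'$ constant on $[1,2]$. Again $\chi(u)=u$, and (b) fails along $\lfloor r_j\rfloor$.

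2) Sufficiency follows from \cite[Corollary 1]{FM17} with $c_n=n$ and from Theorem \ref{th:limit} with $c_n=1$. Conversely, suppose that there is no dust and that $\Yn/c_n$ converges in law to a finite variable $W$ with $\P(W>0)>0$. Since $\Yn\ge2$, we have $\inf c_n>0$. Put $a_n=n/c_n$ and $G(\lambda)=1-\E[e^{-\lambda W}]$, so that $G>0$ on $(0,1]$ and $G(0+)=0$.

For $0<\lambda\le1$, apply \eqref{order} with $x=1-e^{-\lambda/c_n}$. This $x$ is comparable to $\lambda/c_n$, uniformly in $\lambda$ and $n$, and $\Yn/2\le\Yn-1\le\Yn$. So there is $A\ge1$ such that, for each $\lambda\in(0,1]$ and all large $n$,
\[
\psi'(n)\le A\psi'(a_n),\qquad\psi'(\lambda a_n)\le AG(\lambda)\psi'(n).
\]
Given a large $u$, let $n$ be the least integer with $\psi'(n)>A\psi'(u)$. Then $n>u$ and $\psi'(n)\le2\psi'(n-1)\le2A\psi'(u)$. The first inequality gives $a_n>u$, and the second then gives $\psi'(\lambda u)\le2A^2G(\lambda)\psi'(u)$. Thus \eqref{tight} holds and $(\Yn)$ is tight.

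It follows that $(c_n)$ is bounded. If $c_{n_j}\to c$, then $Y^{(n_j)}$ converges in law to $cW$. This variable takes values in $\{2,3,\dots\}$, and equals $2$ with positive probability by 1). So $2/c$ is the smallest point of the support of $W$. Hence $c_n$ converges, and $\Yn$ converges in law to a finite limit. Theorem \ref{th:limit} completes the proof.
\end{proof}

\subsection{Large clades}

\begin{proof}[Proof of Theorem \ref{th:large}]
Write $Z_n=\Yn-1$. As there is no dust, $\theta(n)\to0$ and $\eps_n\to0$.

1) Fix $\lambda>0$ and take $x=1-e^{-\lambda/n}$. Theorem \ref{th:main} and Lemma \ref{lem:Phi} give $1-\E[e^{-\lambda Z_n/n}]\sim\psi'(\lambda)\theta(n)$ and $\E[Z_n/n]\sim\theta(n)$. Let $\Lambda_n$ be the law of $(\hat Y^{(n)}-1)/n$, a probability measure on $[0,1]$. Then
\[
\int\frac{1-e^{-\lambda p}}p\,\Lambda_n(dp)=\frac{1-\E[e^{-\lambda Z_n/n}]}{\E[Z_n/n]}\longrightarrow\int\frac{1-e^{-\lambda p}}p\,\Lambda(dp).
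\]
Differentiating in $\lambda$, we see that every weak limit point of $(\Lambda_n)$ has the same Laplace transform as $\Lambda$. So $\Lambda_n\to\Lambda$. The last claim follows from
\[
\P(\Yn>pn)=\E[Z_n/n]\int_{(p-1/n,1]}r^{-1}\Lambda_n(dr).
\]

2) By the monotone density theorem \cite[Theorem 1.7.2]{BGT}, $\psi'$ is regularly varying with index $\alpha-1$ and $\theta(n)\sim\alpha/\psi'(n)$. Fix $\lambda>0$ and take $x=1-e^{-\lambda/k_n}$, so that $x\to0$ and $nx\sim\lambda n/k_n\to\infty$. If $\alpha>1$ then $\psi'(nx)\theta(n)\to0$, and if $\alpha=1$ then $\psi'$ is slowly varying. Lemma \ref{lem:Phi} applies in both cases. With $\delta_n=\psi'(n/k_n)\theta(n)$, Theorem \ref{th:main} gives
\[
\int_0^\infty e^{-\lambda r}\,\frac{\P(Z_n>k_nr)}{\delta_n}\,dr=\frac{1-\E[e^{-\lambda Z_n/k_n}]}{\lambda\delta_n}\longrightarrow\lambda^{\alpha-2}=\int_0^\infty e^{-\lambda r}\frac{r^{1-\alpha}}{\Gamma(2-\alpha)}\,dr.
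\]
By the continuity theorem for Laplace transforms of measures \cite[XIII.1, Theorem 2a]{Fel71}, the integrals of $\P(Z_n>k_nr)/\delta_n$ over bounded intervals converge to those of $r^{1-\alpha}/\Gamma(2-\alpha)$. These functions of $r$ are monotone and the limit is continuous, so they converge locally uniformly on $(0,\infty)$. Now take $r=1-1/k_n$.

3) Fix $y\in(0,1)$ and define $k_n$ by $\psi'(n/k_n)=y\psi'(n)$. Then $n/k_n\to\infty$ because $\psi'$ is unbounded, and $k_n\to\infty$ because $\psi'$ is slowly varying. By 2),
\[
\P\big(\psi'(n/\Yn)<y\psi'(n)\big)=\P(\Yn>k_n)\longrightarrow y.\qedhere
\]
\end{proof}

\section{The Beta-coalescent}

\begin{proof}[Proof of Theorem \ref{th:exact}]
Both sides of \eqref{exact} are continuous in $\alpha\in(0,2]$, so we may assume $\alpha\notin\{1,2\}$. The rate of $k$-mergers among $n$ blocks factorizes as
\[
\binom nk\lambda_{n,k}=n\,\pi_k\,\omega_{n-k},\qquad\pi_k=\frac{\Gamma(k-\alpha)}{k!\,\Gamma(2-\alpha)}.
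\]
The two sequences have generating functions
\[
\sum_{j\ge0}\omega_js^j=(1-s)^{-\alpha},\qquad J(s):=\sum_{k\ge2}\pi_ks^k=\frac{(1-s)^\alpha-1+\alpha s}{\alpha\gamma}.
\]
The total merger rate of $n=b+1$ blocks is therefore $n(\alpha\omega_{n-1}-\omega_n)/(\alpha\gamma)=b\omega_b/\alpha$.

Let $G_b(z)=\E[z^{Y^{(b+1)}-1}]$ and $G_0=0$. Suppose that the first merger involves $k$ blocks, and put $j=n-k$. With probability $k/n$ it involves $1$, and then $\Yn-1=k-1$. Otherwise it leaves $\{1\}$ and $j$ other blocks, of which one has size $k$ and the rest are singletons. Given that $\{1\}$ later merges with the union of $i$ of these $j$ blocks, the block of size $k$ is among them with probability $i/j$, by exchangeability. Hence
\[
\frac{b\omega_b}\alpha\,G_b(z)=\sum_{k\ge2,\ j\ge0,\ k+j=b+1}\pi_k\omega_j\big[kz^{k-1}+jG_j(z)+(z^{k-1}-1)zG_j'(z)\big].
\]
Let $A$ be the left side of \eqref{exact}. Multiplying by $s^b=s^{k-1}s^j$ and summing over $b$ gives
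\[
\frac s\alpha\,\partial_sA=J'(sz)(1-s)^{-\alpha}+J(s)\,\partial_sA+\Big(\frac{J(sz)}{sz}-\frac{J(s)}s\Big)z\,\partial_zA.
\]
Since $G_b$ has degree at most $b$, $A$ is a power series in $s$ and $t=sz$, which converges for $s,t\in[0,1)$. In these variables the equation reads
\[
\Big(\frac s\alpha-J(s)\Big)\partial_sA+\Big(\frac t\alpha-J(t)\Big)\partial_tA=J'(t)(1-s)^{-\alpha}.
\]
One checks that
\[
\frac s\alpha-J(s)=\frac{\ell(s)}{\alpha\ell'(s)},\qquad J'(t)=\frac{\ell(t)}{1+\gamma\ell(t)},\qquad(1-s)^{-\alpha}=(1+\gamma\ell(s))^{\alpha/\gamma}.
\]
So in the variables $y_1=\ell(s)$ and $y_2=\ell(t)$,
\[
y_1\partial_{y_1}A+y_2\partial_{y_2}A=\alpha\,\frac{y_2}{1+\gamma y_2}\,(1+\gamma y_1)^{\alpha/\gamma}.
\]
As $A$ vanishes at the origin, integration along the ray $(ry_1,ry_2)$, $0\le r\le1$, gives \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:beta}]
1) Here $0<\gamma<1$. Differentiating \eqref{exact} at $z=1$ gives
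\[
\sum_{b\ge1}\omega_b\,\E[Y^{(b+1)}-1]s^b=\frac{\alpha\gamma s^2}{(1-s)^2(1-(1-s)^\gamma)}.
\]
The right side is analytic on $\mathbb C\setminus[1,\infty)$. As $s\to1$ it equals $\alpha\gamma[(1-s)^{-2}+(1-s)^{\gamma-2}]+o(|1-s|^{\gamma-2})$. The transfer theorem \cite[Theorem VI.3]{FS09} and $\omega_b=b^\gamma(1+O(1/b))/\Gamma(\alpha)$ yield
\[
\E[\Yn-1]=\gamma\Gamma(1+\alpha)\,n^{2-\alpha}\Big(1+\frac{n^{-\gamma}}{\Gamma(3-\alpha)}+o(n^{-\gamma})\Big).
\]
Next, the rate \eqref{phi} is $\phi(b)=\sum_kk\pi_k\omega_{b+1-k}$. This is the coefficient of $s^b$ in $J'(s)(1-s)^{-\alpha}$, so $\phi(b)=(\omega_b-1)/\gamma$. By \eqref{expo} and dominated convergence, $\phi(b)-\psi'(b)\to0$. As $\psi'$ is monotone, we get $\psi'(u)=(u^\gamma/\Gamma(\alpha)-1)/\gamma+o(1)$. So $\eps_n$ is of order $n^{-\gamma}$, and
\[
\psi(n)=\frac{n^\alpha}{\gamma\Gamma(1+\alpha)}\big(1-\Gamma(1+\alpha)n^{-\gamma}+o(n^{-\gamma})\big).
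\]
Multiplying the two expansions gives the result. The constant is nonzero because $\Gamma(1+\alpha)\Gamma(3-\alpha)>\Gamma(2)^2=1$, by strict log-convexity.

2) The limit $X$ exists by \cite[Corollary 1]{FM17}. Put $\delta=1-\alpha$. In \eqref{exact} take $s=1-h$ and $sz=1-(1+\lambda)h$, multiply by $h^\alpha$, and let $h\to0$. The weights $h^\alpha\omega_bs^b$, $b\ge0$, form a negative binomial law, under which $hb$ converges in law to a Gamma$(\alpha,1)$ variable $V$. As $z=1-\lambda h+O(h^2)$, the left side converges to $\E[e^{-\lambda XV}]=\E[(1+\lambda X)^{-\alpha}]$, with $V$ independent of $X$. After the substitution $r=1-h^\delta y$, the right side becomes
\[
\frac\alpha\delta\Big(1-((1+\lambda)h)^\delta\Big)\int_0^{h^{-\delta}}\frac{(y+r)^{-\alpha/\delta}}{y+r(1+\lambda)^\delta}\,dy.
\]
For small $h$ we have $y+r\ge(1+y)/2$, so the integrand is at most $((1+y)/2)^{-1/\delta}$. Dominated convergence gives the formula. Its derivatives at $\lambda=0$ determine the moments of the bounded variable $X$, and hence its law.
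\end{proof}

\section{The minimal clades of a single tree}

\begin{proof}[Proof of Proposition \ref{pr:var}]
We begin with a deterministic observation. In a rooted tree, remove a set $B$ of leaves that is a clade or a single leaf, and pass to the tree spanned by the other leaves. Let $i\notin B$ have minimal clade $B_i$ before the removal. Either $B_i$ is disjoint from $B$ and does not change, or $B_i\supset B$ and the new minimal clade of $i$ contains $B_i\setminus B$. So the property of having a minimal clade of size at most $k$ can change only if $B_i\supset B$ and $|B_i\setminus B|\le k$. The clades containing $B$ are nested, so this concerns at most $k$ leaves.

Let $F_t$ be the forest built by $\Pi^{(n)}$ up to time $t$, without edge lengths. It is a finite Markov chain. For any forest $F$, let $h(F)$ be the expected number of leaves with minimal clade of size at most $k$ in the final tree, when the chain starts from $F$. Suppose that $F'$ is obtained from $F$ by merging $j$ trees. Let $F^\circ$ be $F$ with these $j$ trees deleted. Let $d$ be the number of their leaves whose minimal clade is already formed in $F$ and has size at most $k$. At most $j$ of their leaves have no minimal clade yet in $F$.

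By consistency, whether we start from $F$ or from $F'$, the final tree restricted to the leaves of $F^\circ$ has the law of the final tree started from $F^\circ$. Applying the observation at most $j$ times, we see that both $h(F)$ and $h(F')$ are within $j(k+1)$ of $h(F^\circ)+d$. Hence $|h(F')-h(F)|\le2j(k+1)$.

The martingale $h(F_t)$ goes from $\E[N_k^{(n)}]$ to $N_k^{(n)}$, and $\sum_jj^2\binom bj\lambda_{b,j}\le2b(b-1)$. If $K^{(n)}(t)$ denotes the number of blocks at time $t$, computing the quadratic variation gives
\[
\Var(N_k^{(n)})\le8(k+1)^2\,n\,\E\int_0^\infty(K^{(n)}(t)-1)\,dt=8(k+1)^2\,n\sum_{m=2}^n\E[T_1^{(m)}].
\]
The equality holds because $K^{(n)}(t)-1$ is the number of $m\in\{2,\dots,n\}$ such that $\{m\}$ is a block of $\Pi^{(m)}(t)$. Now $\E[T_1^{(m)}]\le\E[T_1^{(2)}]=1$, and $\E[T_1^{(m)}]\le C\theta(m)$ by Lemma \ref{lem:apriori} and \eqref{mean}. So $\E[T_1^{(m)}]\le C/(1+\psi'(m))$, and the last sum is at most $Cn\eps_n$.
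\end{proof}

\end{document}
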